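\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal Decompositions on Surfaces]{Generalized Complexity of Surfaces via Extremal Decompositions}
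\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30, Secondary 14J26, 14M25.}

\begin{abstract}
In this article, we give a short proof of the theorem of Gongyo and Moraga on
generalized log Calabi--Yau surfaces, in its orbifold form. The theorem says that
the generalized complexity is non-negative, that its vanishing makes the surface
toric, and that without boundary only $\pp^2$, $\pp^1\times\pp^1$, and
$\pp(1,1,n)$ attain the value $0$. We move the weights of a decomposition to a
vertex of a polytope. There, adjunction leaves room for at most two independent
relations among the components, and in complexity $0$ these relations are
characters of the torus. No earlier theorem on complexity is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Toric varieties and products of projective spaces can be recognized by counting
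the pieces into which the anticanonical divisor breaks. For effective pieces, the
count is the sum $|B|$ of the coefficients of a log Calabi--Yau boundary $B$. The
following theorem goes back to Shokurov for surfaces~\cite{Sho00} (see
also~\cite{Nak17}). Brown, McKernan, Svaldi, and Zong proved it in every
dimension~\cite{BMSZ18}, and Moraga and Svaldi extended it to orbifold
decompositions~\cite{MS21}.

\begin{introthm}\label{introthm:pairs}
Let $(X,B)$ be a $\qq$-factorial projective log Calabi--Yau pair. Then
$|B|\leq \dim X+\rho(X)$, and equality forces $(X,\lfloor B\rfloor)$ to be toric.
\end{introthm}

Gongyo and Moraga count nef pieces as well. For a generalized pair $(X,B,\bM)$,
write $\bM$ as a positive combination of numerically non-trivial nef Cartier
divisors on some birational model, and let $|\bM|$ be the sum of the coefficients.
Their main result is the following~\cite[Theorem 3]{GM23}.

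\begin{introthm}\label{introthm:main}
Every generalized log Calabi--Yau surface $(X,B,\bM)$ satisfies
$|B|+|\bM|\leq 2+\rho(X)$. In the case of equality:
\begin{enumerate}
\item the pair $(X,\lfloor B\rfloor)$ is toric;
\item if $B=0$, then $X$ is $\pp^2$, $\pp^1\times\pp^1$, or $\pp(1,1,n)$ with
$n\geq 2$;\footnote{The cone $\pp(1,1,n)$ is called $F_n$ in~\cite{GM23}. Its
minimal resolution is the Hirzebruch surface $\ff_n$.}
\item if $B=0$, and either $(X,\bM)$ is generalized klt or $\bM$ descends on $X$,
then $X$ is $\pp^2$ or $\pp^1\times\pp^1$.
\end{enumerate}
\end{introthm}

Our aim is to give a simpler proof of Theorem~\ref{introthm:main} and of its
stronger orbifold form~\cite[Theorem 3.1]{GM23}, which is
Theorem~\ref{thm:main} below.

The proof in~\cite{GM23} starts with Fano type surfaces. There, effective
non-vanishing, complements, and a lifting theorem for sections reduce the problem
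to the orbifold version of Theorem~\ref{introthm:pairs}. Two further reductions
handle arbitrary surfaces. The list in (2) comes from a case analysis that
includes the classification of canonical toric surfaces of Picard rank one. We
know of no other proof of the whole statement. The later
articles~\cite{EFG25,Wat26} characterize products of projective spaces in every
dimension, but they do so for klt structures on Fano type varieties, with nef
pieces that are Cartier on $X$ itself.

The proof below treats all surfaces at once and does not use
Theorem~\ref{introthm:pairs}. It rests on one identity. Suppose that the pieces
are $D_1,\dots,D_m$, with weights $a_1,\dots,a_m$, and let $R$ be the space of
numerical relations among them. Then the complexity is
\begin{equation}\label{eq:identity}
2+\dim\langle D_1,\dots,D_m\rangle-\sum_{i=1}^m a_i
=(2-\dim R)+\sum_{i=1}^m(1-a_i).
\end{equation}
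After repeating some nef pieces, all weights are at most $1$. We slide the weights
along $R$ to a vertex of the polytope of log canonical choices, and we replace
each nef piece of weight $1$ with a general curve. Now a relation is determined by
its orders along log canonical places. By adjunction, two of these orders
determine all the others, so $\dim R\leq 2$ and~\eqref{eq:identity} is
non-negative. If it is zero, then $R$ supplies two characters of a torus acting on
$X$. If moreover $B=0$, then the toric boundary consists of the general curves
just introduced. Thus the minimal resolution has no $(-1)$-curve, and this is the
list in (2). Besides textbook material, we need only the minimal model program for
surfaces and the Koll\'ar--Shokurov connectedness lemma.

Several of these ideas have earlier sources. Enwright and Figueroa showed that
boundaries of complexity zero are averages of toric boundaries~\cite{EF24}. The
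choice of a vertex appears in Watanabe's work on nef
decompositions~\cite[Section 3]{Wat26}. Closest to our use of it are Moraga's
optimal boundaries~\cite[Definition 2.9 and Lemma 5.2]{Mor26}. Those two articles
continue with Euler characteristics and with Cox rings, respectively, where we use
adjunction. Our adjunction step is a form of the familiar recurrence among
consecutive rays of a smooth toric surface. Lemma~\ref{lem:connected} is a known
case of the connectedness principle for Calabi--Yau pairs~\cite{Sho92,FS20},
Lemma~\ref{lem:free} belongs to classical adjunction theory, and
Lemma~\ref{lem:toric} follows Winkelmann's treatment of trivial logarithmic
tangent bundles~\cite{Win04}. We include proofs of all three.

\section{Preliminaries}

In this section, we fix the definitions and prove three lemmas about smooth
surfaces. We work over $\cc$. Surfaces are normal and projective, and divisors may
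have real coefficients.

\subsection{Generalized pairs and their complexity}
A \emph{generalized pair} $(X,B,\bM)$ consists of a surface $X$, a divisor
$B\geq 0$, and a b-divisor $\bM$ that descends to a nef $\rr$-Cartier divisor on
some model, such that $K_X+B+\bM_X$ is $\rr$-Cartier. For a resolution
$\pi\colon Y\to X$, we define $B_Y$ by
\[
K_Y+B_Y+\bM_Y=\pi^*(K_X+B+\bM_X).
\]
The pair is \emph{generalized lc} (resp.\ \emph{generalized klt}) if the
coefficients of every $B_Y$ are $\leq 1$ (resp.\ $<1$). It is \emph{generalized
log Calabi--Yau} if it is generalized lc and $K_X+B+\bM_X\equiv 0$. An \emph{lc
place} of an ordinary lc pair is a prime divisor on or over it with log
discrepancy $0$. We call $(X,\lfloor B\rfloor)$ \emph{toric} if $X$ is toric and
$\lfloor B\rfloor$ is torus invariant.

\begin{definition}\label{def:decomposition}
A \emph{decomposition} $\Sigma$ of $(X,B,\bM)$ is a pair of expressions
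\[
\sum_P\Bigl(1-\frac{1}{n_P}\Bigr)P+\sum_{i\in I}a_iB_i\leq B,
\qquad
\bM=\bN+\sum_{i\in J}a_i\bM_i,
\]
with $I\sqcup J=\{1,\dots,m\}$ and real \emph{weights} $a_i>0$, where:
\begin{itemize}
\item $P$ runs over the prime divisors of $X$, and the $n_P$ are positive
integers, almost all equal to $1$;
\item each $B_i$ is effective and non-zero, and $n_P\coeff_P(B_i)$ is an integer
for every $P$;
\item on some model, $\bN$ descends to a nef divisor and each $\bM_i$ descends to
a nef Cartier divisor that is not numerically trivial.
\end{itemize}
The \emph{boundary components} of $\Sigma$ are $D_i:=B_i$ for $i\in I$, and its
\emph{moduli components} are $D_i:=\bM_{i,X}$ for $i\in J$. Let
$\langle\Sigma\rangle$ be the span of their numerical classes,\footnote{One may
use Mumford's intersection numbers here. By Lemma~\ref{lem:rational}, the surface
is $\qq$-factorial in every case that matters.} and let $\rho(\Sigma)$ be its
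dimension. We set
\[
|\Sigma|:=\sum a_i,\qquad
\hat c(\Sigma):=2+\rho(\Sigma)-|\Sigma|,\qquad
R(\Sigma):=\Bigl\{z\in\rr^m \Bigm| \sum z_iD_i\equiv 0\Bigr\}.
\]
The elements of $R(\Sigma)$ are called \emph{relations}.
\end{definition}

The invariant $\hat c(X,B,\bM)$ of~\cite{GM23} is the minimum of the numbers
$\hat c(\Sigma)$. Our last condition spells out two conventions of~\cite{GM23};
see Example~\ref{ex:conventions}.

By the Hodge index theorem, a numerically non-trivial nef divisor has positive
intersection with every big and nef divisor. Hence each component has positive
degree with respect to an ample divisor. In particular,
\begin{equation}\label{eq:three}
\hat c(\Sigma)\leq 0\quad\Longrightarrow\quad |\Sigma|\geq 3.
\end{equation}
The integers $n_P$ enter the proof only through the following inequality, which
holds for every $P$ when the pair is generalized lc:
\begin{equation}\label{eq:orbifold}
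\sum_{i\in I,\ P\subset\supp B_i}a_i\ \leq\ \coeff_P(B)\ \leq\ 1.
\end{equation}
Indeed, the left-hand side is at most $w:=\sum_{i\in I}a_in_P\coeff_P(B_i)$, and
$1-(1-w)/n_P\leq\coeff_P(B)\leq 1$. This gives $w\leq 1$, and then
$w\leq 1-(1-w)/n_P$.

\subsection{Lemmas on smooth surfaces}
In this subsection, we use two standard theorems about an lc pair $(W,\Delta)$ on
a smooth surface.

\smallskip
\noindent\emph{Minimal model program}~\cite[Section 3]{Fuj12}. If $K_W+\Delta$ is
not pseudo-effective, then there is a sequence
\begin{equation}\label{eq:mmp}
W=W_0\to W_1\to\dots\to W_r\to C,
\end{equation}
where the $W_k$ are $\qq$-factorial surfaces, each $W_k\to W_{k+1}$ contracts one
curve, and $\dim C\leq 1$. Every arrow is the contraction of an extremal ray,
spanned by a rational curve, on which the push-forward of $K_W+\Delta$ is
negative.

\smallskip
\noindent\emph{Connectedness lemma}~\cite[Theorem 17.4]{Kol92},
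\cite[Lemma 2.14]{Bir19}. If $h\colon W\to Z$ is a contraction and
$-(K_W+\Delta)$ is nef and big over $Z$, then the non-klt locus meets each fiber
of $h$ in a connected set. The same then holds for $\lfloor\Delta\rfloor$, since
the non-klt locus is the disjoint union of $\lfloor\Delta\rfloor$ and a finite
set.

\begin{lemma}\label{lem:mmp}
Let $(W,\Delta)$ be an lc pair on a smooth surface and let $M$ be nef. Suppose
that $V\equiv-(K_W+\Delta+M)$ has $V\cdot H>0$ for an ample divisor $H$. Then
there is a sequence~\eqref{eq:mmp} in which every contracted ray is spanned by a
rational curve and is positive on the push-forward of $V$.
\end{lemma}

\begin{proof}
Take $\delta>0$ with $(\delta H-V)\cdot H<0$, and take $0\leq A\equiv M+\delta H$
with $(W,\Delta+A)$ lc. Run the minimal model program for
$K_W+\Delta+A\equiv\delta H-V$, and note that the push-forwards of $H$ are nef.
\end{proof}

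\begin{lemma}\label{lem:connected}
Let $(W,\Delta)$ be an lc pair on a smooth surface with $-(K_W+\Delta)$ nef. If
$S:=\lfloor\Delta\rfloor$ has at least three prime components, then $S$ is
connected.
\end{lemma}

\begin{proof}
Suppose that $S$ is disconnected. Apply Lemma~\ref{lem:mmp} to $(W,\Delta-S)$ with
$V=S$, and let $h\colon W\to W_r$ be the birational morphism. Each contracted
curve has negative self-intersection and is positive on the push-forward of $S$,
so it meets a component of that divisor other than itself. Hence $h(S)=h_*S$ as
sets. By the connectedness lemma, $S\to h_*S$ has connected fibers. Thus $h_*S$ is
disconnected, and in particular it is not ample.

It follows that $C$ is a curve. The fibers of $W_r\to C$ are irreducible and
$h_*S$ has a horizontal component. Being disconnected, $h_*S$ contains no fiber.
A general fiber $F$ has $S\cdot F\leq-K_W\cdot F=2$, so $h_*S$ consists of two
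disjoint horizontal curves. Their strict transforms $S_1$ and $S_2$ lie in
different connected components of $S$.

A third prime component $E$ of $S$ lies in a fiber of $W\to C$. The divisor
$-(K_W+\Delta-S_2)$ is nef and big over $C$. So the connectedness lemma for
$(W,\Delta-S_2)$ puts $E$ and $S_1$ in the same connected component of $S$. By
symmetry, the same holds for $E$ and $S_2$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:free}
Let $L$ be a nef Cartier divisor on a smooth rational surface $Y$. If $K_Y+L$ is
not pseudo-effective, then $|L|$ is base point free.
\end{lemma}

\begin{proof}
By the cone theorem, $K_Y+L$ is negative on some $K_Y$-negative extremal ray.
If this ray is not spanned by a $(-1)$-curve, then $Y$ is $\pp^2$ or a Hirzebruch
surface~\cite[Theorem 1.28]{KM98}, where every nef Cartier divisor is free. If it
is spanned by a $(-1)$-curve $E$, then $L\cdot E<1$, so $L\cdot E=0$. Thus $L$ is
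the pull-back of a nef Cartier divisor $L'$ under the contraction
$\mu\colon Y\to Y'$ of $E$. Since $K_Y+L=\mu^*(K_{Y'}+L')+E$, we conclude by
induction on $\rho(Y)$.
\end{proof}

\section{Complexity of extremal decompositions}

This section is devoted to the orbifold form of the theorem of Gongyo and Moraga.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a decomposition of a generalized log Calabi--Yau surface
$(X,B,\bM)$. Then $\hat c(\Sigma)\geq 0$. If $\hat c(\Sigma)=0$, then:
\begin{enumerate}
\item the pair $(X,\lfloor B\rfloor)$ is toric and $\rho(\Sigma)=\rho(X)$;
\item if $B=0$, then $X$ is $\pp^2$, $\pp^1\times\pp^1$, or $\pp(1,1,n)$ with
$n\geq 2$;
\item if $B=0$, and either $(X,\bM)$ is generalized klt or $\bM$ descends on $X$,
then $X$ is $\pp^2$ or $\pp^1\times\pp^1$.
\end{enumerate}
\end{theorem}

In subsection~\ref{subsec:resolution}, we transfer the data to the minimal
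resolution. In subsection~\ref{subsec:vertex}, we move the weights to a vertex. In
subsection~\ref{subsec:extremal}, we bound the space of relations. In
subsection~\ref{subsec:torus}, we construct the torus and conclude.

\subsection{The minimal resolution}\label{subsec:resolution}
Let $(X,B,\bM)$ and $\Sigma$ be as in Theorem~\ref{thm:main}, and let
$\pi\colon Y\to X$ be the minimal resolution. Put $N:=\bN_Y$, put
$L_i:=\bM_{i,Y}$ for $i\in J$, and put $L_i:=0$ for $i\in I$. On smooth surfaces,
birational push-forward preserves nefness. So $N$ is nef, each $L_i$ is nef and
Cartier, and $L_i$ has positive degree for $i\in J$. We have
\begin{equation}\label{eq:CY}
K_Y+B_Y+N+\sum a_iL_i\equiv 0.
\end{equation}
We will use the negativity lemma~\cite[Lemma 3.39]{KM98}: a divisor that is
anti-nef over the target of a birational morphism, and has effective push-forward,
is effective. Since $K_Y$ is $\pi$-nef, it gives $B_Y\geq 0$. For any higher
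resolution $\mu\colon Y'\to Y$, it gives $\mu^*\bM_Y\geq\bM_{Y'}$, so that
$\mu^*(K_Y+B_Y)\leq K_{Y'}+B_{Y'}$. Hence $(Y,B_Y)$ is an lc pair.

\begin{lemma}\label{lem:rational}
If $|\Sigma|>2$, then $Y$ is rational and $X$ is $\qq$-factorial.
\end{lemma}

\begin{proof}
The divisor $-K_Y$ has positive degree, so $Y$ is birationally ruled. Suppose that
it has a ruling $f$ over a curve of positive genus, with general fiber $F$. If $F$
met every component of $B_Y$ and every $L_i$ with $i\in J$ positively,
then~\eqref{eq:CY} and~\eqref{eq:orbifold} would give
\[
2=-K_Y\cdot F\geq|B|+\sum_{i\in J}a_i\geq|\Sigma|.
\]
So one of these divisors, say $V$, has $V\cdot F=0$. Removing $\epsilon V$ from
the left-hand side of~\eqref{eq:CY}, for small $\epsilon>0$, we see that
Lemma~\ref{lem:mmp} applies to $\epsilon V$. Every rational curve is contracted by
$f$, so $f$ factors through each arrow of~\eqref{eq:mmp}. Then $F$ is a general
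fiber of the last arrow, and $V\cdot F>0$. This contradiction shows that $Y$ is
rational.

Now $H^1(Y,\mathcal O_Y)=0$, so the Leray spectral sequence embeds
$H^0(X,R^1\pi_*\mathcal O_Y)$ into $H^2(X,\mathcal O_X)\simeq H^0(X,K_X)^\vee=0$.
Thus $X$ has rational singularities, and these are
$\qq$-factorial~\cite[Proposition 17.1]{Lip69}.
\end{proof}

When $|\Sigma|>2$, we may therefore define, for $z\in\rr^m$,
\[
G_i:=\pi^*D_i-L_i,\qquad G(z):=\sum z_iG_i,\qquad \Delta_0:=B_Y-G(a),
\]
where $a=(a_1,\dots,a_m)$. By the negativity lemma, each $G_i$ is an effective
$\qq$-divisor, and it is $\pi$-exceptional for $i\in J$. The same lemma gives
$\Delta_0\geq 0$, because
\[
-\Delta_0\equiv K_Y+N+\sum a_i\pi^*D_i
\qquad\text{and}\qquad
\pi_*\Delta_0\geq\sum_P\Bigl(1-\frac1{n_P}\Bigr)P.
\]
In particular, every $G(z)$ is supported on $B_Y$.

\subsection{Reduction to extremal decompositions}\label{subsec:vertex}
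In this subsection, we change the generalized pair on $X$ so that the lc places
see all relations.

\begin{definition}
A decomposition $\Sigma$ with $|\Sigma|>2$ is \emph{extremal} if its moduli
components have weights $<1$ and, for every non-zero $z\in R(\Sigma)$, some lc
place $E$ of $(Y,B_Y)$ has $\ord_EG(z)\neq 0$.
\end{definition}

\begin{proposition}\label{prop:vertex}
If $|\Sigma|>2$, then there is a generalized log Calabi--Yau pair $(X,B',\bM')$
with an extremal decomposition $\Sigma'$ such that
\[
|\Sigma'|\geq|\Sigma|,\qquad
\langle\Sigma'\rangle\subseteq\langle\Sigma\rangle,\qquad
\lfloor B'\rfloor\geq\lfloor B\rfloor.
\]
If $B=0$, then the strict transform on $Y$ of each prime component of $B'$ has
non-negative self-intersection.
\end{proposition}

\begin{proof}
Boundary weights are at most $1$ by~\eqref{eq:orbifold}. Splitting moduli
components into several copies changes neither $|\Sigma|$ nor
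$\langle\Sigma\rangle$, so we may assume that $a\in(0,1]^m$.

\medskip
\noindent\textit{Step 1:} We choose the new weights.

\medskip
For $t\in[0,1]^m$, put $\Delta(t):=\Delta_0+G(t)$, and consider
\[
\mathcal P:=\bigl\{t\in[0,1]^m \bigm| t-a\in R(\Sigma),\
(Y,\Delta(t))\text{ is lc},\ \pi_*\Delta(t)\geq\lfloor B\rfloor\bigr\}.
\]
Log canonicity amounts to finitely many affine inequalities on a fixed log
resolution of $(Y,B_Y)$. So $\mathcal P$ is a polytope containing $a$. Fix a vertex
$t$ with $\sum t_i\geq|\Sigma|$. Since $t-a$ is a relation,
\begin{equation}\label{eq:CYt}
K_Y+\Delta(t)+N+\sum t_iL_i\equiv 0.
\end{equation}
The vertex has the following property.
\begin{itemize}
\item[$(*)$] If $z\in R(\Sigma)$ is non-zero and $z_i=0$ whenever $t_i\in\{0,1\}$,
then $\ord_EG(z)\neq 0$ for some lc place $E$ of $(Y,\Delta(t))$.
\end{itemize}
Indeed, suppose not. The components of $\lfloor B\rfloor$ are among the lc places,
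so every inequality defining $\mathcal P$ that is an equality at $t$ remains one
on the line $t+\rr z$. Then $t\pm\epsilon z\in\mathcal P$ for small $\epsilon$,
which is impossible at a vertex.

\medskip
\noindent\textit{Step 2:} We turn the moduli components of weight $1$ into curves.

\medskip
Let $J_1:=\{i\in J\mid t_i=1\}$ and let $i\in J_1$. As $\sum t_k>2$, some other
weight is positive, so $-(K_Y+L_i)$ has positive degree by~\eqref{eq:CYt}. By
Lemma~\ref{lem:free}, the system $|L_i|$ is free. Choose general members
$\Gamma_i\in|L_i|$, and set
\[
\Delta':=\Delta(t)+\sum_{i\in J_1}\Gamma_i,\qquad
M':=N+\sum_{i\in J\setminus J_1}t_iL_i.
\]
By Bertini's theorem on a log resolution, $(Y,\Delta')$ is lc. Hence it keeps all
the lc places of $(Y,\Delta(t))$.

Let $B':=\pi_*\Delta'$, and let $\bM'$ be the b-divisor that descends to $M'$ on
$Y$. Since $K_Y+\Delta'+M'\equiv 0$, the pair $(X,B',\bM')$ is generalized log
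Calabi--Yau and $B'_Y=\Delta'$. We define $\Sigma'$ with the same integers $n_P$
and with weights $t_i$, omitting the indices with $t_i=0$. Its boundary components
are $B_i$ for $i\in I$ and $\pi_*\Gamma_i\sim D_i$ for $i\in J_1$. Its moduli
components are given by the remaining $L_i$. The associated divisors on $Y$ are
$G_i'=G_i+\Gamma_i$ for $i\in J_1$, and $G'_i=G_i$ otherwise.

The three displayed properties in the statement are clear. If $B=0$, then
$B'=\sum\pi_*\Gamma_i$. Each $\Gamma_i$ is smooth and nef, so its components have
non-negative self-intersection.

\medskip
\noindent\textit{Step 3:} We check that $\Sigma'$ is extremal.

\medskip
The moduli weights are now $<1$. Let $z$ be a non-zero relation of $\Sigma'$. If
$z_i=0$ whenever $t_i=1$, then $G'(z)=G(z)$ and $(*)$ applies. Otherwise, pick $i$
with $t_i=1$ and $z_i\neq 0$, and pick a prime divisor $P$ in the $i$-th component
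of $\Sigma'$. By~\eqref{eq:orbifold}, $P$ has coefficient $1$ in $B'$ and lies in
no other boundary component. So $P$ is an lc place, and
$\ord_PG'(z)=z_i\ord_PG'_i\neq 0$.
\end{proof}

\subsection{Extremal case}\label{subsec:extremal}
The next proposition is the heart of the proof.

\begin{proposition}\label{prop:extremal}
If $\Sigma$ is extremal, then $\hat c(\Sigma)\geq 0$. If moreover
$\hat c(\Sigma)=0$, then:
\begin{enumerate}
\item all components of $\Sigma$ are boundary components, they are supported on
$\lfloor B\rfloor$, and no two of them share a prime divisor;
\item there are algebraically independent $x,y\in\cc(X)$ whose divisors on $X$ are
linear combinations of these components.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R:=R(\Sigma)$.

\medskip
\noindent\textit{Step 1:} We extract enough lc places.

\medskip
Choose finitely many lc places $E$ of $(Y,B_Y)$ such that the linear forms
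$z\mapsto\ord_EG(z)$ have no common non-trivial zero on $R$. Blowing up their
centers repeatedly, we reach a smooth model $\phi\colon W\to Y$ on which they are
all curves~\cite[Lemma 2.45]{KM98}. Write $K_W+\Delta=\phi^*(K_Y+B_Y)$. At each
point blown up, the boundary has multiplicity $>1$, since otherwise the pair would
be canonical there~\cite[Theorem 4.5]{KM98}. So every $\phi$-exceptional curve has
positive coefficient in $\Delta$. Thus $(W,\Delta)$ is an lc pair, and
\[
-(K_W+\Delta)\equiv M:=\phi^*N+\sum a_i\phi^*L_i
\]
is nef. Put $S:=\lfloor\Delta\rfloor$. For $z\in R$, the divisor
$Z(z):=\phi^*G(z)$ satisfies
\begin{equation}\label{eq:Z}
\supp Z(z)\subseteq\supp\Delta
\qquad\text{and}\qquad
Z(z)\equiv-\sum z_i\phi^*L_i.
\end{equation}
By construction, $z$ is determined by the coefficients of $Z(z)$ along $S$.

\medskip
\noindent\textit{Step 2:} We show that $\dim R\leq 2$.

\medskip
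This is clear if $S$ has at most two prime components. Otherwise, $S$ is connected
by Lemma~\ref{lem:connected}. Suppose that a component $C$ of $S$ meets two other
components $C'$ and $C''$. By adjunction,
\[
2\geq-(K_W+C)\cdot C=(\Delta-C+M)\cdot C\geq(C'+C'')\cdot C\geq 2.
\]
Hence $C'\cdot C=C''\cdot C=1$, no further component of $\Delta$ meets $C$, and
$\phi^*L_i\cdot C=0$ for all $i$. For $z\in R$ and $Z=Z(z)$, we get
from~\eqref{eq:Z} that
\[
0=Z\cdot C=\coeff_{C'}(Z)+C^2\coeff_C(Z)+\coeff_{C''}(Z).
\]
Fix two distinct components $S_1$ and $S_2$ of $S$ that meet. If $Z$ has
coefficient $0$ along both, then this recurrence, applied along paths in $S$,
shows that $Z$ has coefficient $0$ along all of $S$. Therefore the map
\begin{equation}\label{eq:injection}
R\to\rr^2,\qquad z\mapsto\bigl(\coeff_{S_1}Z(z),\ \coeff_{S_2}Z(z)\bigr)
\end{equation}
is injective.

\medskip
\noindent\textit{Step 3:} We deduce the statement.

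\medskip
All weights are at most $1$, so
\[
\hat c(\Sigma)=(2-\dim R)+\sum(1-a_i)\geq 0.
\]
Assume that equality holds. Then $\dim R=2$ and every weight is $1$. Since
$\Sigma$ is extremal, it has no moduli components, and~\eqref{eq:orbifold} gives
(1).

As $m=|\Sigma|>2$, the divisor $S$ has at least three components by (1).
So~\eqref{eq:injection} is defined, and it is an isomorphism defined over $\qq$.
All the $L_i$ vanish, so $Z(z)\equiv 0$ for $z\in R$. Since $W$ is rational,
$Z(z)$ has a principal multiple when $z$ is rational. We obtain functions $x$ and
$y$, with divisors of the form $Z(z)$, such that
\[
\ord_{S_1}x>0=\ord_{S_2}x
\qquad\text{and}\qquad
\ord_{S_2}y>0=\ord_{S_1}y.
\]
Let $p\in S_1\cap S_2$. The lc boundary $\Delta$ has multiplicity at most $2$ at
$p$, so no other component of it passes through $p$. Hence $x$ and $y$ are regular
near $p$, and $p$ is an isolated point of $\{x=y=0\}$. It follows that $x$ and $y$
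are algebraically independent. Pushing their divisors forward to $X$ gives (2).
\end{proof}

\subsection{Construction of the torus}\label{subsec:torus}
It remains to recognize $x$ and $y$ as characters.

\begin{lemma}\label{lem:toric}
Let $T$ be a reduced divisor on a surface $X$, with $(K_X+T)\cdot H\leq 0$ for an
ample divisor $H$. Let $x$ and $y$ be algebraically independent units on
$X\setminus T$. Then $X$ is toric with toric boundary $T$, and $x$ and $y$ are
constant multiples of characters.
\end{lemma}

\begin{proof}
Let $U$ be the complement of the finitely many singular points of $X$ and of $T$.
The form $\frac{dx}{x}\wedge\frac{dy}{y}$ is a non-zero section of
$\mathcal O_U(K_X+T)$. By the assumption on the degree, it vanishes nowhere. So
$\frac{dx}{x}$ and $\frac{dy}{y}$ form a basis of $\Omega^1_U(\log T)$. As
$H^0(U,\mathcal O_U)=\cc$, the map
\begin{equation}\label{eq:lie}
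H^0\bigl(U,\mathcal T_U(-\log T)\bigr)\to\cc^2,\qquad
\xi\mapsto\bigl(\xi(x)/x,\ \xi(y)/y\bigr)
\end{equation}
is an isomorphism. By normality, its source is the space of derivations of
$\mathcal O_X$ that preserve the ideal of $T$. This is the Lie algebra of the
connected algebraic group $\mathbb T:=\operatorname{Aut}^0(X,T)$.

The group $\mathbb T$ preserves each component of $T$, so it multiplies $x$ and
$y$ by scalars. The resulting homomorphism $\mathbb T\to\mathbb G_m^2$ has
differential~\eqref{eq:lie}. Hence it is an isogeny, and $\mathbb T$ is a
two-dimensional torus. The map $(x,y)\colon X\setminus T\to\mathbb G_m^2$ is
equivariant, so every orbit in $X\setminus T$ is two-dimensional. Thus
$X\setminus T$ is a single orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\hat c(\Sigma)\leq 0$. By~\eqref{eq:three}, we may take
$(X,B',\bM')$ and $\Sigma'$ as in Proposition~\ref{prop:vertex}. By
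Proposition~\ref{prop:extremal}, we have
$0\leq\hat c(\Sigma')\leq\hat c(\Sigma)$. This proves the inequality, and both
numbers are $0$. Let $x$ and $y$ be the functions that
Proposition~\ref{prop:extremal} attaches to $\Sigma'$, and let
$T:=\lfloor B'\rfloor$.

\medskip
(1) The divisor $-(K_X+T)\equiv(B'-T)+\bM'_X$ has non-negative degree. By
Lemma~\ref{lem:toric}, the surface $X$ is toric with boundary
$T\geq\lfloor B\rfloor$.

The vectors $(\ord_Px,\ord_Py)$, for $P$ a prime component of $T$, span the rays
of the fan. They are non-zero, so each $P$ lies in a component of $\Sigma'$. No
two of them are positively proportional. Since the components of $\Sigma'$ share
no prime divisor, none of them can then contain two such $P$. So each $P$ is a
multiple of a component of $\Sigma'$. The invariant curves span $N^1(X)_\rr$, and
hence $\langle\Sigma\rangle\supseteq\langle\Sigma'\rangle=N^1(X)_\rr$.

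\medskip
(2) Let $B=0$. The minimal resolution $Y$ is toric, and its curves of negative
self-intersection are invariant. By Proposition~\ref{prop:vertex}, none of them is
the strict transform of a component of $T$. So all of them are $\pi$-exceptional.
In particular, $Y$ has no $(-1)$-curve. Hence either $X=Y$ is $\pp^2$ or
$\pp^1\times\pp^1$, or else $Y=\ff_n$ with $n\geq 2$ and $\pi$ contracts the
negative section $\sigma$.

\medskip
(3) Consider the last case of (2), and return to the original pair. We have
$|\Sigma|=3$ and $B_Y=b\sigma$ for some $b$. Let $F$ be a fiber of $\ff_n$. The
integers $L_i\cdot\sigma$ and $L_i\cdot F$ are non-negative and not both zero, and
$N$ is nef. By~\eqref{eq:CY},
\[
3=\sum a_i\leq-(K_Y+b\sigma)\cdot(\sigma+F)=3-(n-1)(1-b).
\]
So $b\geq 1$, and $(X,\bM)$ is not generalized klt. Nor does $\bM$ descend on $X$,
as that would give $b=1-2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:main}]
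Let $\Sigma$ be formed by the prime components of $B$, with all $n_P=1$, and by
the given nef pieces of $\bM$. We may assume that $|\Sigma|=|B|+|\bM|>2$. Then $X$
is $\qq$-factorial by Lemma~\ref{lem:rational}, so
$2+\rho(X)-|B|-|\bM|\geq\hat c(\Sigma)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Examples and Questions}

We first illustrate the passage to an extremal decomposition.

\begin{example}
Let $B$ be the sum of four general lines in $\pp^2$, each with weight $3/4$. The
complexity is $0$, but $\dim R=3$ and there are no lc places. The polytope
$\mathcal P=\{t\in[0,1]^4\mid\sum t_i=3\}$ is a tetrahedron. Its vertices are the
four triangles formed by the lines, and each of them is a toric boundary.
\end{example}

The next example explains the last condition of
Definition~\ref{def:decomposition}.

\begin{example}\label{ex:conventions}
In~\cite{GM23}, the moduli part of a decomposition is written
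$\sum a_i\bM_i\leq\bM$, with no $\bM_i$ torsion. We read the inequality as saying
that the difference is nef, which includes the case of equality. An effective
difference would not be enough. On $\ff_n$, take $B=\sigma$ and
$\bM=\sigma+(n+2)F$. The pieces $\sigma$ and $F$, with weights $1$ and $n+2$, would
then have complexity $1-n$.

Likewise, ``not torsion'' has to be understood numerically, as it is
in~\cite{EFG25}. On an abelian surface, a non-torsion $L\in\operatorname{Pic}^0$
gives $0=aL+a(-L)$ with $a$ arbitrarily large. On rational surfaces the two
notions agree.
\end{example}

Proposition~\ref{prop:vertex} depends on the dimension through the minimal
resolution and Lemma~\ref{lem:free}. With a view to~\cite[Conjecture 1]{GM23}, one
may ask for a substitute.

\begin{question}
Let $\Sigma$ be a decomposition of complexity at most $0$ of a generalized log
Calabi--Yau pair of any dimension. Can a moduli component of weight $1$ always be
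replaced with a linearly equivalent effective divisor, keeping the pair
generalized lc?
\end{question}

\end{document}
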